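# Typical and Maximal Entanglement of Invariant Tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** An invariant tensor is a state of $n$ spins $j$ that is fixed by the global SU(2) action. For a random invariant tensor, the entropy deficit of a subsystem is known to stay bounded as $j\to\infty$ when $n\ge5$. We compute its limit for every $n\geq4$ and every bipartition. The limit is bounded uniformly in $n$, and it is finite even for $n=4$, where the second Rényi deficit diverges. We then determine the smallest deficit that one invariant tensor can have on all subsystems of a given size. For subsystems of fewer than half of the legs, and hence for all cuts when $n$ is odd, it converges to the minimum of a relative entropy over random closed polygons. For these subsystems we also find the exact exponential rate of the measure of the tensors that beat the typical value. For $n=4$ we show that the optimal deficit tends to $\max_\beta[\beta/3-\ln(\sinh\beta/\beta)]\approx0.173$, against the typical value $2-\gamma-\ln2\approx0.730$.

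## I. Introduction

An $n$-valent invariant tensor is a vector of total angular momentum zero in a product of $n$ irreducible representations of SU(2). In loop quantum gravity it describes a quantum polyhedron with $n$ faces. We take all spins equal to $j$ and write $d=2j+1$. For a set $A$ of $k\le n/2$ legs, the *entropy deficit* is $I(A)=k\ln d-S(\rho_A)$. A tensor is *perfect* if all its deficits vanish. Invariant perfect tensors do not exist for $n\ge4$ [2, 3], so one asks how close an invariant tensor can come.

Random tensors are the natural candidates. Without symmetry, the mean deficit of a Haar random tensor tends to $1/2$ when $2k=n$ and to $0$ when $2k<n$ [4]. For Haar random invariant tensors, Li, Han, Grassl and Zeng [2] and Li, Han, Ruan and Zeng [1] used the second Rényi entropy to obtain

$$\overline{I(A)}\le\ln\ln d+O(1)\quad(n=4),\qquad \overline{I(A)}=O(1)\quad(n\ge5).\tag{1.1}$$

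Ref. [1] closes with three questions: what the largest entropy in the invariant subspace is, which states attain it, and what their measure is.

Xie and Li [5] extended the Rényi estimates to nearly invariant states and to higher unitary groups. Bianchi, Donà and Kumar [6] expressed mean entropies in the presence of constraints as finite sums over sectors. The constant term of the entropy has been found when the number of spins grows at fixed local dimension [7, 8]. The optimization problem was solved by Ling, Xiao and Wu [9] for $n=4$ and $j=\frac12,1$, with deficits $0.144$ and $0.164$ per cut. Four-valent tensors of larger spin have been studied numerically [10].

In this paper we replace (1.1) by the exact limit (Theorem 1),

$$I(A)\to\Delta_{n,k}+\begin{cases}0,&2k<n,\\ 1/2,&2k=n\ge6,\\ 1-\gamma,&2k=n=4.\end{cases}\tag{1.2}$$

Here $\gamma$ is Euler's constant, and $\Delta_{n,k}$ is the entropy of $k$ edges of a uniformly random closed equilateral $n$-gon relative to $k$ independent edges. We then prove that

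$$\min_\psi\ \max_{|A|=k}I(A)\to E_{n,k}\qquad(2k<n\ \text{ or }\ n=4),\tag{1.3}$$

where $E_{n,k}$ is obtained by minimizing the same relative entropy over all distributions of closed polygons (Theorems 5 and 9). For $2k<n$ we also find the exact exponential rate of the probability of any deficit between $E_{n,k}$ and $\Delta_{n,k}$ (Theorem 6). This answers the three questions of [1] at large spin for all unequal bipartitions, and the first two for $n=4$. For equal bipartitions with $n\ge6$ we only bound the optimum.

Section II fixes the notation, and Section III treats typical tensors. Section IV finds the optimum for unequal bipartitions, and Section V gives the probability of approaching it. Section VI treats $n=4$, and Section VII is a short discussion.

## II. Notations and preliminaries

Let $V$ be the spin-$j$ representation, with $nj$ an integer. Let $\mathcal H^{inv}\subset V^{\otimes n}$ be the invariant subspace, $P$ its projector and $N$ its dimension. Unless stated otherwise, $n$ is fixed and $j\to\infty$. A single leg has no deficit, by Schur's lemma, so we assume $2\le k\le m:=n-k$.

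We write $\operatorname{Tr}$ for the trace, $\operatorname{tr}$ for the normalized trace, and $\|X\|_2^2=\operatorname{tr}X^\dagger X$. With $X=d^k\rho_A$, the von Neumann and Rényi deficits are

$$I(A)=\operatorname{tr}X\ln X,\qquad I_\alpha(A)=\frac{\ln\operatorname{tr}X^\alpha}{\alpha-1}.$$

We put $I^{(k)}(\psi)=\max_{|A|=k}I(A)$.

**Polygons.** Let $\sigma_k$ be the uniform probability measure on $(S^2)^k$, and let $s_A=\sum_{i\in A}x_i$. The sum of $m$ independent uniform unit vectors has density $f_m(|s|)$ on $\mathbb R^3$, where [11]

$$f_m(r)=\frac1{2^{m+1}\pi r\,(m-2)!}\sum_i(-1)^i\binom mi(m-2i-r)_+^{m-2}.\tag{2.1}$$

The space of closed polygons is $\mathcal P=\{x\in(S^2)^n:\sum_ix_i=0\}$. It carries the probability measure $\mu_0=\delta^3(\sum_ix_i)\,\sigma_n/f_n(0)$, which is smooth and positive on the manifold of non-collinear polygons. The $A$-marginal of $\mu_0$ has density

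$$w=f_m(|s_A|)/f_n(0)$$

with respect to $\sigma_k$. This density is bounded when $m\ge3$.

With $H(\cdot|\cdot)$ the relative entropy, define

$$\mathcal E(\mu)=\max_{|A|=k}H(\mu_A|\sigma_k),\qquad \Delta_{n,k}=\mathcal E(\mu_0)=\int w\ln w\,d\sigma_k,\qquad E_{n,k}=\min_{\mu(\mathcal P)=1}\mathcal E(\mu).\tag{2.2}$$

The functional $\mathcal E$ is convex and weakly lower semicontinuous, so the minimum exists.

**Multiplicities.** The multiplicity $D_m(J)$ of spin $J$ in $V^{\otimes m}$ is the coefficient of $t^{mj-J}$ in $(1-t^d)^m/(1-t)^{m-1}$. Expanding and comparing with (2.1) gives

$$D_m(J)=j^{m-2}\left[2^{m+1}\pi rf_m(r)+O(1/j)\right],\qquad r=J/j\in(0,m).\tag{2.3}$$

The triangle inequalities give $D_3(J)\le2J+1$. The spins in $J\otimes j$ have total dimension $(2J+1)d$, so by induction

$$D_m(J)\le(2J+1)\,d^{m-3}\qquad(m\ge3).\tag{2.4}$$

Put $a_J=D_k(J)$ and $b_J=D_m(J)$. Then $a_J\le b_J$. Indeed, $V\otimes V$ contains the trivial representation, and it contains $V$ when $j$ is an integer, which is the only case in which $m-k$ can be odd. A Riemann sum gives

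$$N=\sum_Ja_Jb_J=(8\pi f_n(0)+o(1))\,d^{n-3}.\tag{2.5}$$

**Coherent states.** For $x\in(S^2)^k$ let $|x\rangle$ be the product of spin coherent states, and let $T_F=d^k\int F(x)|x\rangle\langle x|\,d\sigma_k$. On one leg, $T_{x^a}=\hat J^a/(j+1)$. For convex $\varphi$, the Berezin–Lieb inequalities [12] state that

$$\int\varphi(\langle x|X|x\rangle)\,d\sigma_k\le\operatorname{tr}\varphi(X),\qquad \operatorname{tr}\varphi(T_F)\le\int\varphi(F)\,d\sigma_k.\tag{2.6}$$

For smooth $F$ and $G$, $T_FT_G-T_{FG}\to0$ in operator norm [13].

The Husimi measure of a unit vector $\psi$ is $Q_\psi=d^n|\langle x|\psi\rangle|^2\sigma_n$. If $\psi$ is invariant, then $\sum_{i\ne l}\langle\hat{\mathbf J}_i\cdot\hat{\mathbf J}_l\rangle=-nj(j+1)$. Together with (2.6) this gives

$$\mathcal E(Q_\psi)\le I^{(k)}(\psi),\qquad \int\Big|\sum_ix_i\Big|^2dQ_\psi=\frac n{j+1}.\tag{2.7}$$

## III. Von Neumann and Rényi Entropies

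A Haar random invariant tensor is $z/\|z\|$, with $z$ a standard complex Gaussian vector in $\mathcal H^{inv}$. As in [6, 7], we decompose $z$ by the total spin $J$ of $A$. This gives independent $a_J\times b_J$ Gaussian matrices $G_J$, and

$$\rho_A=\|z\|^{-2}\bigoplus_JG_JG_J^\dagger\otimes\frac{\mathbb 1_{2J+1}}{2J+1}.$$

Put $W_J=G_JG_J^\dagger/b_J$ and $\xi=N/\|z\|^2$. Then

$$\operatorname{tr}\varphi(d^k\rho_A)=\sum_Jq_J\operatorname{tr}\varphi(\xi w_JW_J),\qquad q_J=\frac{(2J+1)a_J}{d^k},\qquad w_J=\frac{d^kb_J}{(2J+1)N}.\tag{3.1}$$

Let $J/j\to r\in(0,k)$. By (2.3) and (2.5), $jq_J\to4\pi r^2f_k(r)$ and $w_J\to f_m(r)/f_n(0)$. The mean spectral distribution of $W_J$ tends to the law of a variable $Y$, as follows.

- If $2k<n$, then $\overline{\operatorname{tr}(W_J-1)^2}=a_J/b_J\to0$, so $Y=1$.
- If $2k=n\ge6$, then $a_J=b_J\to\infty$. So $Y$ has the Marchenko–Pastur law [14], with $\overline{Y^\alpha}=\Gamma(2\alpha+1)/[\Gamma(\alpha+1)\Gamma(\alpha+2)]$.
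- If $n=4$, then $a_J=b_J=1$. So $Y$ is exponential, with $\overline{Y^\alpha}=\Gamma(\alpha+1)$.

First let $\varphi$ be bounded and Lipschitz. Since $\xi\to1$ in probability, we may set $\xi=1$ in (3.1). The terms are then independent and $q_J=O(1/j)$, so the variance tends to zero. The mean is a Riemann sum. Hence

$$\operatorname{tr}\varphi(d^k\rho_A)\to\int\overline{\varphi(wY)}\,d\sigma_k\qquad\text{in }L^1.\tag{3.2}$$

To pass to unbounded $\varphi$, let $p>1$. The norm and the direction of $z$ are independent, and $\overline{\xi^{-p}}\ge1$. The moments of $W_J$ are bounded because $a_J\le b_J$. Therefore

$$\overline{\operatorname{tr}(d^k\rho_A)^p}\le C_p\sum_Jq_Jw_J^p.$$

For $n\ge5$ the sum is bounded for every $p$, by (2.4). For $n=4$ it equals $d^{p-2}\sum_J(2J+1)^{1-p}$, which is bounded for $p<2$. By truncation, (3.2) holds for every continuous $\varphi$ that is $o(t^p)$ at infinity for such a $p$. Finally, $\overline{Y\ln Y}$ equals $0$, $\frac12$ and $1-\gamma$ in the three cases. We have proved the following.

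**Theorem 1.** *For a Haar random invariant tensor with $n\ge4$, the limit (1.2) holds in $L^1$. For $0<\alpha\ne1$, with $\alpha<2$ if $n=4$,*

$$I_\alpha(A)\to\frac1{\alpha-1}\ln\Big(\overline{Y^\alpha}\int w^\alpha d\sigma_k\Big)\qquad\text{in probability}.$$

For small $n$ the integrals are elementary. The function $8\pi f_2$ equals $1/r$ on $(0,2)$, while $8\pi f_3$ equals $1$ on $[0,1]$ and $(3-r)/2r$ on $[1,3]$. This gives the following values.

| $n$ | $k$ | $\lim I(A)$ | $\lim I_2(A)$ |
|---|---|---|---|
| 4 | 2 | $2-\gamma-\ln2\approx0.730$ | $\infty$ |
| 5 | 2 | $\frac35+\frac85\ln2-\ln5\approx0.0996$ | $\ln\frac{72\ln2-20}{25}\approx0.179$ |
| 6 | 3 | $\frac52+\ln2-\frac94\ln3\approx0.721$ | $\ln(\frac{27}2\ln3-12)\approx1.041$ |

For $n=4$ we have $\int w^\alpha d\sigma_2=2^{1-\alpha}/(2-\alpha)$. The divergence found in [1, 2] thus begins exactly at $\alpha=2$ and does not affect the von Neumann entropy.

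Since $\Delta_{n,k}>0$, the limiting deficit of an equal bipartition always exceeds Page's value $\frac12$. The smaller values reported in [1] therefore do not occur. The entry $0.179$ given there for $n=5$ agrees with our $I_2$. The entry $0.348$ for $n=6$ equals $\ln\int w^2d\sigma_3$, which lacks the term $\ln\overline{Y^2}=\ln2$.

## IV. Maximal Entropy

Take any sequence of invariant tensors with $j\to\infty$. By (2.7), every weak limit point of their Husimi measures is carried by $\mathcal P$. Lower semicontinuity then gives, for all $k\le n/2$,

$$\liminf_{j\to\infty}\ \min_\psi I^{(k)}(\psi)\ge E_{n,k}.\tag{4.1}$$

We now assume $2k<n$, so that $m\ge3$, and construct tensors that attain this bound.

**Lemma 2.** *Let $F$ be a polynomial on $(S^2)^n$, and let $h$ be the density of the $A$-marginal of $F\mu_0$. Then*

$$\big\|d^kN^{-1}\operatorname{Tr}_{\bar A}(T_FP)-T_h\big\|_2\to0.$$

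*Consequently $N^{-1}\operatorname{Tr}(T_FP)\to\int F\,d\mu_0$ for every continuous $F$.*

*Proof.* By linearity, let $F=F_AF_{\bar A}$ be a product of one-leg polynomials. The projector $P$ is the Haar average of $g^{\otimes n}$, and $g$ and $-g$ act in the same way. So we may integrate over $g=e^{iy\cdot\hat{\mathbf J}/j}$ with $|y|\le\pi j$. With $t=|y|/2j$, the measure is $(\sin t/t)^2d^3y/(8\pi^2j^3)$. This gives

$$d^kN^{-1}\operatorname{Tr}_{\bar A}(T_FP)=T_{F_A}\int_{|y|\le\pi j}\Phi_j(y)\,e^{iy\cdot\hat{\mathbf J}_A/j}\,d^3y,$$

$$\Phi_j(y)=\frac{d^n}{8\pi^2j^3N}\,\frac{\sin^2t}{t^2}\int F_{\bar A}\prod_{l\notin A}\Big(\cos t+i\sin t\,\frac{y\cdot x_l}{|y|}\Big)^{2j}d\sigma_m .$$

By (2.5), $\Phi_j$ converges locally uniformly to

$$\Phi(y)=\frac1{(2\pi)^3f_n(0)}\int F_{\bar A}\,e^{iy\cdot s_{\bar A}}d\sigma_m.$$

Integrate by parts once in each variable $y\cdot x_l/|y|$. This shows that $|\Phi_j|$ and $|\Phi|$ are at most $C(1+|y|)^{-3}$.

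We split the integral at $|y|=R$. Give SO(3) the Haar measure of total mass $j^3$, which is comparable to $d^3y$. The kernel $|\operatorname{tr}g^{\otimes k}|\le C(1+|y|)^{-2}$ is bounded in $L^2$. Young's convolution inequality on SO(3) therefore gives

$$\Big\|\int_{R<|y|\le\pi j}\Phi_j\,e^{iy\cdot\hat{\mathbf J}_A/j}d^3y\Big\|_2^2\le C\,\big\|\Phi_j1_{R<|y|\le\pi j}\big\|_{L^{4/3}}^2 .$$

The right side tends to $0$ as $R\to\infty$, uniformly in $j$. The same inequality on $\mathbb R^3$, with kernel $(\sin|y|/|y|)^k$, shows that

$$h_R=F_A\int_{|y|\le R}\Phi\,e^{iy\cdot s_A}d^3y$$

converges in $L^2(\sigma_k)$. By Fourier inversion the limit is $h$. Hence $\|T_{h_R}-T_h\|_2\to0$ uniformly in $j$.

For $|y|\le R$ we have, uniformly,

$$\big\|e^{iy\cdot\hat{\mathbf J}_A/j}-T_{e^{iy\cdot s_A}}\big\|_2^2\le2-2\operatorname{Re}\int e^{-iy\cdot s_A}\langle x|e^{iy\cdot\hat{\mathbf J}_A/j}|x\rangle\,d\sigma_k\to0 .$$

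By the product rule for $T$, this part of the integral contributes $T_{h_R}+o(1)$. This proves the first claim. The second follows by taking the trace and approximating $F$ uniformly by polynomials. ∎

**Lemma 3.** *Let $F>0$ be a rotation invariant polynomial with $\int F\,d\mu_0=1$. Let $z$ be a standard Gaussian vector in $\mathcal H^{inv}$, and put*

$$\psi_F=T_F^{1/2}z\,/\,\|T_F^{1/2}z\|.\tag{4.2}$$

*Then $\psi_F$ is invariant, and $I^{(k)}(\psi_F)\le\mathcal E(F\mu_0)+o(1)$ in probability.*

*Proof.* The operator $T_F$ commutes with $P$. So $\zeta=N^{-1/2}T_F^{1/2}z$ is invariant and Gaussian, with covariance $\tau=T_FP/N\le CP/N$. By Lemma 2, $\operatorname{Tr}\tau\to1$, and hence $\|\zeta\|\to1$ in probability. Wick's theorem and (2.3)–(2.5) give

$$\overline{\operatorname{Tr}\big(\operatorname{Tr}_{\bar A}|\zeta\rangle\langle\zeta|-\tau_A\big)^2}=\operatorname{Tr}\tau_{\bar A}^2\le\frac C{N^2}\sum_J\frac{a_J^2b_J}{2J+1}=O(d^{-m}).$$

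Since $k<m$, Lemma 2 now shows that $\|d^k\rho_A-T_h\|_2\to0$ in probability.

The function $\varphi(t)=t\ln t$ satisfies $|\varphi(s)-\varphi(t)|\le C(|s-t|^{1/2}+(s+t)|s-t|)$. By the Hoffman–Wielandt inequality, $I(A)=\operatorname{tr}\varphi(T_h)+o(1)$. The second inequality in (2.6) finishes the proof. ∎

A minimizer in (2.2) may be singular with respect to $\mu_0$, so it has to be approximated.

**Lemma 4.** *Let $\mu$ be a probability measure on $\mathcal P$ with $\mathcal E(\mu)<\infty$, and let $\eta>0$. There is an $F$ as in Lemma 3 with*

$$\mathcal E(F\mu_0)\le\mathcal E(\mu)+\eta,\qquad H(\mu_0|F\mu_0)\le H(\mu_0|\mu)+\eta.$$

*Proof.* Both functionals are convex and finite at $\mu_0$. After mixing in a small multiple of $\mu_0$, we may assume that the absolutely continuous part $a\mu_0$ of $\mu$ has $a$ bounded away from zero. Note that $H(\mu_0|\mu)=-\int\ln a\,d\mu_0$.

*Truncation.* The marginals of $\mu$ have densities $h_A$, so almost surely no two edges are parallel. Let $\Omega_M$ be the set where $|x_i\times x_l|\ge1/M$ for all $i\neq l$ and $h_A\le M$ for all $A$. Put

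$$b=\min(a,M),\qquad \nu=(\mu-b\mu_0)|_{\Omega_M}.$$

As $M\to\infty$, the measure $b\mu_0+\nu$ increases to $\mu$. Its marginal entropies converge by dominated convergence, and $-\int\ln b\,d\mu_0\to H(\mu_0|\mu)$. We fix a large $M$ and normalize. The marginal densities of $\nu$ are then bounded.

*Smoothing.* Let $\nu^r=\int\mu_0(\,\cdot\,|B(x,r))\,d\nu(x)$, where $B(x,r)$ is the ball of radius $r$. This measure has a bounded density with respect to $\mu_0$, and $\nu^r\to\nu$ weakly as $r\to0$.

On the closure of $\Omega_M$, the tangent planes of the edges outside $A$ span $\mathbb R^3$. So the projection $x\mapsto x_A$ from $\mathcal P$ to $(S^2)^k$ is a submersion there. By compactness, for small $r$ and every Borel set $U$,

$$\mu_0\big(x'_A\in U\,\big|\,x'\in B(x,r)\big)\le Cr^{-2k}\,\sigma_k\big(U\cap B(x_A,r)\big).$$

Integrating against $\nu$ shows that the marginal densities of $\nu^r$ are bounded uniformly in $r$. They therefore converge weakly in $L^2(\sigma_k)$ to those of $\nu$. By Mazur's lemma, suitable convex combinations converge strongly, for all $A$ at once, and then the marginal entropies converge. We may thus replace $b\mu_0+\nu$ by $F\mu_0$, with $F$ bounded and $F\ge b$.

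*Polynomials.* This $F$ is a $\mu_0$-almost everywhere limit of polynomials with common positive upper and lower bounds on $(S^2)^n$. Since $w$ is bounded, both functionals converge along the sequence. Finally we normalize and average over rotations. By convexity, averaging increases neither functional. ∎

Combining (4.1) with Lemmas 3 and 4 gives the optimum.

**Theorem 5.** *If $2k<n$, then $\min_\psi I^{(k)}(\psi)\to E_{n,k}$. The tensors (4.2) come arbitrarily close to this value.*

The constant $E_{n,k}$ has explicit bounds. On $\mathcal P$, the average of $|s_A|^2$ over all $A$ is $k(n-k)/(n-1)$. Sum rules of this kind also underlie the nonexistence proofs in [3]. The Gibbs variational principle gives

$$\sup_t\Big[-t\,\frac{k(n-k)}{n-1}-\ln\int e^{-t|s_A|^2}d\sigma_k\Big]\le E_{n,k}\le\Delta_{n,k}\qquad(k\le n/2).\tag{4.3}$$

For $k=2$ the left side is $\max_\beta[\beta/(n-1)-\ln(\sinh\beta/\beta)]$. In particular $0.095<E_{5,2}\le\Delta_{5,2}<0.0996$.

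In fact $E_{5,2}<\Delta_{5,2}$. Otherwise, by symmetrizing over permutations, $\mu_0$ would also minimize the mean of the ten marginal entropies. Its first variation $\sum_A\ln w(s_A)$ would then be constant on $\mathcal P$. But $\prod_A8\pi f_3(|s_A|)$ is about $0.014$ for the regular planar pentagon, and about $0.031$ when the $x_i$ are the vertices of a trigonal bipyramid.

Now let $n\to\infty$ with $k/n\to\kappa\in[0,\frac12]$. By the local central limit theorem, $w-(1-\kappa)^{-3/2}e^{-3|s_A|^2/2m}\to0$ uniformly, which gives the limit of $\Delta_{n,k}$. For $\kappa>0$, take $t=3\kappa/[2k(1-\kappa)]$ in (4.3) and apply the central limit theorem. For $\kappa=0$, use $E_{n,k}\ge0$. The two bounds meet:

$$\lim E_{n,k}=\lim\Delta_{n,k}=-\tfrac32\,[\kappa+\ln(1-\kappa)].\tag{4.4}$$

So the limit (1.2) is bounded uniformly in $n$ and $k$. Moreover, on unequal bipartitions, random invariant tensors become optimal as $n$ grows. The same function appears in the mean deficit of long spin-$\frac12$ chains [7].

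## V. Rate of Large Fluctuations

We keep $2k<n$. For $t>E_{n,k}$ define

$$R(t)=\min\{H(\mu_0|\mu):\ \mu(\mathcal P)=1,\ \mathcal E(\mu)\le t\}.$$

Mixing a minimizer of $\mathcal E$ with $\mu_0$ shows that $R(t)$ is finite. It is positive exactly when $t<\Delta_{n,k}$. A reversed relative entropy of this form also governs random spectral measures [15].

For continuous $u$, let $\tilde T$ be the compression of $T_{e^u}$ to $\mathcal H^{inv}$. Apply Jensen's inequality to the Husimi measure of each eigenvector of $\tilde T$, and then Lemma 2. This gives

$$\ln\det\tilde T\ge\operatorname{Tr}(T_uP)=N\int u\,d\mu_0+o(N).\tag{5.1}$$

*Upper bound.* Let $\mathcal C_\delta$ be the set of probability measures on $(S^2)^n$ with $\mathcal E(\mu)\le t$ and $\int|\sum_i x_i|^2d\mu\le\delta$. It is convex and compact. For large $j$, (2.7) shows that $I^{(k)}(\psi)\le t$ implies $Q_\psi\in\mathcal C_\delta$, and hence

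$$\langle\psi|\tilde T|\psi\rangle\le\max_{\mu\in\mathcal C_\delta}\int e^ud\mu.$$

A Gaussian integral in polar coordinates gives $\overline{\langle\psi|\tilde T|\psi\rangle^{-N}}=1/\det\tilde T$. By Markov's inequality and (5.1),

$$\limsup\frac1N\ln\operatorname{Prob}(I^{(k)}\le t)\le-\min_{\mu\in\mathcal C_\delta}\Big[\int u\,d\mu_0-\ln\int e^ud\mu\Big].$$

The bracket is continuous, concave in $u$ and convex in $\mu$. Its supremum over $u$ is $H(\mu_0|\mu)$. By Sion's minimax theorem, optimizing $u$ gives the bound $-\min_{\mathcal C_\delta}H(\mu_0|\mu)$. This tends to $-R(t)$ as $\delta\to0$, by compactness and lower semicontinuity.

*Lower bound.* Mix a minimizer for $R(t)$ with a small multiple of a minimizer of $\mathcal E$, and apply Lemma 4. For any $\eta>0$ this gives an $F$ with $\mathcal E(F\mu_0)<t$ and $H(\mu_0|F\mu_0)\le R(t)+\eta$. Take $u=\ln F$. By Lemma 3, the event $I^{(k)}\le t$ has probability $1-o(1)$ under the Gaussian law with covariance $\tilde T$. By (5.1), the entropy of this law relative to the standard one is

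$$\operatorname{Tr}\tilde T-N-\ln\det\tilde T\le N\,[R(t)+\eta+o(1)].$$

Any two laws and any event $U$ satisfy $\ln\mathbb P(U)\ge-[H(\mathbb P'|\mathbb P)+\ln2]/\mathbb P'(U)$. So the two bounds agree.

**Theorem 6.** *If $2k<n$ and $t>E_{n,k}$, a Haar random invariant tensor satisfies*

$$\operatorname{Prob}\big(I^{(k)}\le t\big)=\exp\big\{-[8\pi f_n(0)R(t)+o(1)]\,d^{n-3}\big\}.$$

## VI. Four-Valent Tensors

For $n=4$, Gaussian fluctuations of the amplitudes cost $1-\gamma$ in (1.2). We remove this cost by building a tensor whose amplitudes have slowly varying modulus in all three recoupling bases at once.

The three cuts are $A=\{1,c+1\}$ with $c=1,2,3$, and we read $c$ cyclically. Each has an orthonormal basis $|J\rangle_c$ of $\mathcal H^{inv}$, with $J=0,\dots,2j$. Writing $\psi^c(J)$ for the components,

$$I(A)=\sum_J|\psi^c(J)|^2\ln\frac{|\psi^c(J)|^2}{q_J},\qquad q_J=\frac{2J+1}{d^2}.\tag{6.1}$$

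The operator $\hat u_c=(\hat{\mathbf J}_1+\hat{\mathbf J}_{c+1})^2/(d^2-1)$ has eigenvalues $u(J)=J(J+1)/(d^2-1)$, and $\hat u_1+\hat u_2+\hat u_3=1$.

On invariant tensors, $(d^2-1)(\hat u_2-\hat u_3)=(\hat{\mathbf J}_1-\hat{\mathbf J}_2)\cdot(\hat{\mathbf J}_3-\hat{\mathbf J}_4)$. Its matrix is given by the equal-spin case of the three-term recursion for $6j$ symbols [16]. With suitable phases, the only nonzero entries of $\hat u_{c+1}-\hat u_{c-1}$ in the basis $|J\rangle_c$ connect $J-1$ and $J$, and they equal

$$t_J=\frac{J(d^2-J^2)}{(d^2-1)\sqrt{4J^2-1}}.\tag{6.2}$$

### A. Wave packets

Let $u=(u_1,u_2,u_3)$ lie in the open triangle $u_c>0$, $\sum_cu_c=1$. Fix $\ell>0$ and put

$$h=j^{-1/2},\qquad\lambda=\ell h,\qquad\varepsilon=\sqrt{u_1u_2u_3}/\ell^2.$$

On $L^2(\mathbb R)$, with $p=-i\partial_y$, define

$$X_1=y,\qquad X_2=y+\varepsilon p,\qquad X_3=-2y-\varepsilon p,$$

so that $[X_c,X_{c+1}]=i\varepsilon$. Let $\phi^c$ be the wave function of $\phi$ in the spectral representation of $X_c$.

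**Lemma 7.** *For nonzero $\phi\in C_c^\infty(\mathbb R)$ there are invariant tensors $\psi=\psi_{u,\phi}$ with $\|\psi\|\to\|\phi\|$ and*

$$\max_{c,J}\ (1+|y|)^2\,\Big|\sqrt{\lambda/q_J}\;|\psi^c(J)|-|\phi^c(y)|\Big|\to0,\qquad y=\frac{u(J)-u_c}\lambda .$$

*The convergence is uniform when $u$ and $\phi$ range over compact sets.*

*Proof.* Define real numbers $J_0>0$, $\delta$, $\theta$ and $\zeta$ by

$$u(J_0)=u_1,\qquad\delta=\frac{\sqrt{u_1}}{j\lambda},\qquad(1-u_1)e^{i\theta}=u_2-u_3-2i\sqrt{u_2u_3},\qquad\zeta=\frac{3+\cos\theta}{4\varepsilon}.$$

Let $\psi=\iota\phi$ have the components

$$\psi^1(J)=\sqrt\delta\,e^{i\theta J+i\zeta y^2}\phi(y)\quad\text{at } y=\delta(J-J_0).$$

By Riemann sums, $\iota$ preserves inner products in the limit.

*Weak convergence.* Put $K_c=(\hat u_c-u_c)/\lambda$. On the support of $\psi^1$ we have $t_J=(1-u(J))/2+O(h^2)$. By Taylor expansion, $K_1$ acts on $\phi$ as $y+O(h)$, and $K_2-K_3$ acts as

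$$-y\cos\theta+2\varepsilon(p+2\zeta y)+O(h)=X_2-X_3+O(h).$$

Since $\sum_cK_c=0$, it follows that

$$K_c\,\iota\phi=\iota\big(X_c\phi+O(h)\big).\tag{6.3}$$

The error is $O(h)$ in $C_c^\infty$, so (6.3) can be iterated. Thus $\|K_c^r\psi\|=O(1)$ for every $r$, and $[K_1,K_2]\psi=i\varepsilon\psi+O(h)$.

The group $e^{itX_c}$ preserves $C_c^\infty$, so Duhamel's formula gives $e^{itK_c}\iota\phi=\iota e^{itX_c}\phi+O(h)$. Hence the distribution of $K_c$ in $\psi$ tends weakly to $|\phi^c(y)|^2dy$.

*Regularity in each basis.* Let $S$ be the shift $|J\rangle_c\mapsto|J+1\rangle_c$. The commutator

$$j[\hat u_c,\hat u_{c+1}-\hat u_{c-1}]=2\ell^2[K_1,K_2]$$

has the entries $\pm Jt_J/(2j+2)$. Up to errors $O(|u(J)-u_c|+h^2)$, we have $t_J=(1-u_c)/2$ and $J/(2j+2)=\sqrt{u_c}$. Since $\|(\hat u_c-u_c)\psi\|=O(h)$, we obtain

$$(\hat u_{c+1}-\hat u_{c-1})\psi=\tfrac{1-u_c}2(S+S^\dagger)\psi+O(h),$$

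$$2\ell^2[K_1,K_2]\psi=\tfrac{(1-u_c)\sqrt{u_c}}2(S-S^\dagger)\psi+O(h).$$

Both left sides are scalar multiples of $\psi$ up to $O(h)$. So $S\psi=z\psi+O(h)$ for some number $z$. Also $|z|=1+O(h)$, because $\|S\psi\|=\|\psi\|+O(h)$. Extending $\psi^c$ by zero, we conclude that

$$\sum_J\big(|\psi^c(J+1)|-|\psi^c(J)|\big)^2=O(h^2).\tag{6.4}$$

*Uniform convergence.* Now let $y=(u(J)-u_c)/\lambda$. For bounded $y$ the grid spacing is $(1+o(1))q_J/\lambda$, which is of order $h$. By (6.4), the interpolated functions $\sqrt{\lambda/q_J}\,|\psi^c(J)|$ of $y$ are locally bounded and equicontinuous. The weak limit above identifies their locally uniform limit as $|\phi^c|$.

For the tails, sum the differences of $|\psi^c|^2$ outward from $J$. The Cauchy–Schwarz inequality, (6.4) and the moment bounds give $|\psi^c(J)|^2\le C_rh(1+|y|)^{-r}$ for every $r$. Moreover $h^2/q_J\le C(1+|y|)^2$, because either $u(J)\ge u_c/2$ or $|y|\ge u_c/2\lambda$. Since $|\phi^c|$ also decays rapidly, the weighted convergence follows. The argument applies equally to convergent sequences of $u$ and $\phi$, which gives the uniformity. ∎

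### B. Packing the wave packets

Let $\omega(u)\propto e^{-2\beta u}$ be the probability density on $[0,1]$ with mean $\frac13$. Then $\coth\beta-1/\beta=\frac13$, and

$$\int_0^1\omega\ln\omega\,du=\max_{\beta'}\Big[\frac{\beta'}3-\ln\frac{\sinh\beta'}{\beta'}\Big].\tag{6.5}$$

The product $\Pi=\omega(u_1)\omega(u_2)\omega(u_3)$ is constant on the triangle. We use three published theorems.

- **Wang and Wang [17].** A decreasing probability density on $[0,1]$ with mean at least $\frac13$ is the common law of three random variables with constant sum.
- **Kahane [18].** For $\eta>0$ and all large $M$ there is a polynomial $\mathsf Q_M(z)=M^{-1/2}\sum_{a=0}^{M-1}\gamma_az^a$, with all $|\gamma_a|=1$, such that $|\mathsf Q_M|\le1+\eta$ on the unit circle.
- **Kahn [19].** For every $r$ and $\eta>0$ there is a $\delta_0>0$ with the following property. Give nonnegative weights to the edges of a hypergraph whose edges have at most $r$ vertices. Suppose that the edges through any vertex have total weight at most $1$, and that the edges through any two vertices have total weight at most $\delta_0$. Then there is a matching whose size is at least $1-\eta$ times the total weight.

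**Proposition 8.** *For small $\eta>0$ and all large $j$ there is a unit invariant tensor with*

$$|\psi^c(J)|^2\le(1+C\eta)\,q_J\,\omega(u(J))\qquad\text{for all }c\text{ and }J,$$

*where $C$ is an absolute constant.*

*Proof.* Given $\eta$, we choose a density $\nu$ and then large numbers $\Lambda$, $K$, $\ell$ and $j$, in this order.

*Step 1: the classical distribution.* By the theorem of Wang and Wang, some probability measure on the triangle has all three marginals equal to $\omega$. It gives no mass to the boundary. Restrict it to a compact subset of the interior and convolve with a narrow bump. This gives a smooth density $\nu$ with respect to $du_1du_2$, compactly supported in the open triangle. It has mass at least $1-\eta$, and its marginals satisfy $\nu_c\le(1+\eta)\omega$.

Put $(r_1,r_2,r_3)=(1,1,2)$, $M_c=\lceil\Lambda r_c\omega(u_c)\rceil$ and $m_*=2\Lambda^2\Pi\lambda$. For large $\Lambda$, Kahane's theorem applies to every $M_c$, and

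$$(1+\eta)^{-2}\,\omega(u_c)\le\frac{m_*}{\lambda r_cM_{c-1}M_{c+1}}\le\omega(u_c).\tag{6.6}$$

Let $\bar M$ be the largest value of the $M_c$.

*Step 2: flat packets.* Fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\|\chi\|^2\ge1-\eta$. Its three wave functions are

$$\chi,\qquad e^{-i\varepsilon p^2/2}\chi,\qquad 2^{-1/2}(e^{-i\varepsilon p^2/4}\chi)(-y/2).$$

They converge in Schwartz space as $\varepsilon\to0$. With $B_1=B_2=(0,1)$ and $B_3=(-2,0)$, this gives

$$|\chi^c(y)|\le r_c^{-1/2}1_{B_c}(y)+o(1)(1+|y|)^{-2}\qquad(\ell\to\infty).\tag{6.7}$$

For $v\in\{2,4,\dots,2K\}^3$ let $U_c=e^{iv_cX_c/\varepsilon}$. This unitary shifts $X_{c+1}$ by $v_c$ and $X_{c-1}$ by $-v_c$. Call $v$ *good* if, for each $c$, the numbers $av_{c-1}-bv_{c+1}$ with $0\le a,b<\bar M$ are distinct. All but a fraction $O(1/K)$ of the $v$ are good. For good $v$ put

$$\phi=\mathsf Q_{M_1}(U_1)\,\mathsf Q_{M_2}(U_2)\,\mathsf Q_{M_3}(U_3)\,\chi\in C_c^\infty(\mathbb R).$$

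Fix $c$ and expand the two factors with index different from $c$. The $U$'s commute up to phases, so the remaining factor can be moved next to $\chi$ at the price of rotating its argument. It is then a function of $X_c$ of modulus at most $1+\eta$. Hence

$$|\phi^c(y)|\le\frac{1+\eta}{\sqrt{M_{c-1}M_{c+1}}}\sum_{a<M_{c-1}}\ \sum_{b<M_{c+1}}|\chi^c(y-av_{c-1}+bv_{c+1})|.\tag{6.8}$$

Any two of the $M_1M_2M_3$ terms of $\phi$ have different shifts of some $X_c$. By (6.7) they become orthogonal, so $\|\phi\|\to\|\chi\|$ as $\ell\to\infty$.

*Step 3: a matching.* Divide the $u_1$ and $u_2$ axes into cells $(i\lambda,(i+1)\lambda)$, and the $u_3$ axis into cells $(1-2(i+1)\lambda,\,1-2i\lambda)$. These cells are the vertices of a hypergraph. An edge $e=(u,v)$ is given by a good $v$ and a centre

$$u=(i_1\lambda,\ i_2\lambda,\ 1-(i_1+i_2)\lambda)\in\operatorname{supp}\nu,\qquad i_1+i_2\text{ even}.$$

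It consists of the cells $u_c+\lambda(B_c+av_{c-1}-bv_{c+1})$ that occur in (6.8), so it has at most $3\bar M^2$ vertices. Give it the weight

$$\frac{2\lambda^2\,\nu(u)}{(1+\eta)^4\,m_*K^3}.$$

There is one centre per area $2\lambda^2$. So for large $K$ and $j$ the total weight is at least $(1-O(\eta))/m_*$.

Consider a cell at position $x$ on axis $c$. For fixed $(v,a,b)$, the centres of the edges through this cell lie on one line $u_c=x+O(\lambda)$, with spacing $2\lambda/r_c$. The weight through the cell is therefore a Riemann sum. Uniformly in $x$, it tends to

$$(1+\eta)^{-4}\int_{u_c=x}\nu\,\frac{\lambda r_cM_{c-1}M_{c+1}}{m_*}\le\frac{\nu_c(x)}{(1+\eta)^2\omega(x)}\le\frac1{1+\eta},$$

where we used (6.6).

Two cells on different axes determine the centre, once $v$ and their indices $(a,b)$ are given. So their common weight is $O(\lambda)$. Two cells on the same axis impose a nontrivial linear equation on $v$, once their indices are given. So their common weight is $O(1/K)$. The constants here depend only on $\nu$ and $\Lambda$.

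For large $K$ and $j$, Kahn's theorem therefore gives a matching $\mathcal M$ with $|\mathcal M|\ge(1-O(\eta))/m_*$.

*Step 4: the tensor.* For $e\in\mathcal M$, let $\psi_e$ be the tensor that Lemma 7 assigns to its centre and its $\phi$. Put

$$\Psi=\sqrt{m_*}\sum_{e\in\mathcal M}\pm\,\psi_e.$$

Averaging over the signs shows that some choice has $\|\Psi\|^2\ge m_*\sum_e\|\psi_e\|^2\ge1-O(\eta)$.

The ratio $m_*/\lambda$ does not depend on $\ell$ or $j$. So for large $\ell$, and then large $j$, Lemma 7 and (6.6)–(6.8) give

$$\sqrt{\frac{m_*}{q_J}}\,|\psi_e^c(J)|\le(1+\eta)\sqrt{\omega(u_c)}\;1_{e,c}(u(J))+\eta\Big(1+\frac{|u(J)-u_c|}\lambda\Big)^{-2}.$$

Here $1_{e,c}$ is the indicator function of the cells of $e$ on axis $c$.

At most one $e\in\mathcal M$ contributes a first term, and for that edge $u_c=u(J)+o(1)$. Distinct edges of $\mathcal M$ have distinct cells $u_c+\lambda B_c$, so their values of $u_c$ differ by at least $\lambda$. The second terms therefore sum to $O(\eta)$. Since $\omega$ is bounded away from zero,

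$$|\Psi^c(J)|^2\le(1+O(\eta))\,q_J\,\omega(u(J)).$$

Normalizing $\Psi$ completes the proof. ∎

Since $\sum_Jq_J\,\omega(u(J))\to1$, the distribution $|\psi^c(J)|^2$ of Proposition 8 is within $O(\eta)$ of $q_J\,\omega(u(J))$ in total variation. By (6.1), each of the three deficits is at most $\int\omega\ln\omega+O(\eta)$. By (6.5), this matches the lower bounds (4.1) and (4.3).

**Theorem 9.** *For four-valent invariant tensors,*

$$\lim_{j\to\infty}\ \min_\psi I^{(2)}(\psi)=E_{4,2}=\max_\beta\Big[\frac\beta3-\ln\frac{\sinh\beta}\beta\Big]\approx0.173.$$

The proofs of (4.1) and (4.3) apply equally to the mean of the three deficits. So the largest total entropy, which is the quantity studied in [9], is $6\ln d-3E_{4,2}+o(1)$.

## VII. Discussion

The deficit of a random invariant tensor has two sources. The term $\Delta_{n,k}$ comes from the closure of the polygon. The second term in (1.2) comes from Gaussian fluctuations and is present only for equal bipartitions.

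On unequal bipartitions, the only way to lower the deficit is to change the distribution of polygons, and Theorem 6 gives the cost of doing so in probability. The gain is positive but below $0.005$ for $n=5$, and it vanishes as $n\to\infty$. For $n=4$ the fluctuation term can be removed as well, and the optimal deficit is less than a quarter of the typical one.

For equal bipartitions with $n\ge6$, we have shown only that the limit points of the optimal deficit lie between $E_{n,n/2}$ and $\Delta_{n,n/2}+\frac12$. A version of Section VI for this case would have to flatten the spectra of matrices instead of single amplitudes. It would also be interesting to know whether the lower bound in (4.3) is attained for $n=5$, and to extend the variational principle to other compact groups.
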